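\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Proj}{\mathbb P^{d-1}}
\newcommand{\B}{\mathcal B_\gamma}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\coef}{\langle f,G_nv\rangle}

\begin{document}

\title[Large deviations for coefficients: a short proof]
{A short proof of the large deviation expansions for the coefficients of random walks on the general linear group}
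\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F10, 60B15; Secondary 60B20, 37A30}
\keywords{Bahadur--Rao--Petrov expansion; products of random matrices; coefficients; Mellin transform}

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of independent, identically distributed invertible matrices. Xiao, Grama and Liu obtained Bahadur--Rao--Petrov expansions for the upper and lower tails of the coefficients $\langle f,G_nv\rangle$. We give a short proof of these expansions, including the target functions and the uniformity in the parameters. The Mellin transform of a coefficient is an iterate of the transfer operator applied to a single H\"older function, so the upper tail follows from the spectral gap by Fourier inversion. The lower tail follows from the same computation and one truncation. No partition of unity, zero-one law or regularity theorem for stationary measures is used.
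\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and objectives}
Fix $d\geq2$, and let $g_1,g_2,\ldots$ be independent random elements of $GL(d,\R)$ with the same law $\mu$. The limit theory of $G_n=g_n\cdots g_1$ goes back to Furstenberg and Kesten \cite{FK60}; see the books \cite{BL85,BQ16}. For the norm $|G_nv|$ of a vector, precise large deviations in the style of Bahadur and Rao \cite{BR60} and Petrov \cite{Pet65} were obtained by Le Page \cite{LeP82}, Buraczewski and Mentemeier \cite{BM16}, and Xiao, Grama and Liu \cite{XGL20}. They rest on the spectral theory of transfer operators developed in \cite{LeP82} and by Guivarc'h and Le Page \cite{GL16}.

For unit vectors $v\in\R^d$ and $f\in(\R^d)^*$, put $x=\R v$, $y=\R f$ and $\delta(y,x)=|\langle f,v\rangle|$. The coefficient $\coef$ is related to the norm by
\begin{equation}\label{split}
\log|\coef|=\log|G_nv|+\log\delta(y,G_nx),
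\end{equation}
and the last term is unbounded. Precise large deviations for coefficients were established by Xiao, Grama and Liu in \cite{XGL}. Their proof cuts the range of $\log\delta(y,G_nx)$ into short intervals, smooths each piece, applies a quantitative estimate from \cite{XGL20} to it, and sums. The boundaries of the pieces are controlled by the zero-one law of Grama, Quint and Xiao \cite{GQX}. Dinh, Kaufmann and Wu \cite{DKW} later showed that, in the ordinary local limit theorem, a smooth partition of unity can replace the zero-one law. The large deviation expansion has also been proved with such a partition, combined with the H\"older regularity of the eigenmeasures; see the account in \cite{XGL22}.

Our objective is a proof that does not localise the main term at all.

\subsection{Brief overview of the main results}
We prove that
\[
\Prob\big(\log|\coef|\geq nq\big)\sim r_s(x)r_s^*(y)\,\frac{e^{-n\Lambda^*(q)}}{s\sigma_s\sqrt{2\pi n}},\qquad q=\Lambda'(s),\ s>0,
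\]
together with the analogue for the lower tail when $s<0$ is small. We also prove the versions with target functions and with a vanishing perturbation of $q$, and the local limit theorem with large deviations. These are Theorems 2.1--2.5 of \cite{XGL} and their uniform forms, Theorems 5.7 and 6.3 there. (Numbers refer to the arXiv version of October 2020.) The hypothesis printed there on a general target function needs two corrections, which Remark \ref{rem} justifies by counterexamples. The further results of \cite{XGL}, on deviations and regularity under the changed measure, are neither used nor reproved.

From the theory of random matrices we quote only the spectral theorem of \cite{GL16} and Le Page's contraction estimate. Both are stated in Section \ref{sec3}, and neither involves coefficients.

\section{Main results}

\subsection{Notation and conditions}
Throughout, $v$ and $f$ are Euclidean unit vectors, $x=\R v$ and $y=\R f$. The word ``uniformly'' always includes uniformity in $f$ and $v$. On the projective space $\Proj$ we use the distance $\dd(x,x')=\min_\pm|v\pm v'|$, for which $\delta(y,\cdot)$ is $1$-Lipschitz. Let $\mathcal C$ be the space of continuous functions on $\Proj$, and let $\B$ be the space of $\gamma$-H\"older functions, with the usual norm $\|\cdot\|_\gamma$. Put
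\[
\sigma(g,x)=\log|gv|,\qquad N(g)=\max\{\|g\|,\|g^{-1}\|\},\qquad I_\mu=\{s\geq0:\E\|g_1\|^s<\infty\},
\]
and write $I_\mu^\circ$ for the interior of $I_\mu$. The conditions are those of \cite{XGL}.

\begin{itemize}
\item[\textbf{A1.}] $\E\big[\|g_1\|^{s_1+\beta}\|g_1^{-1}\|^{\beta}\big]<\infty$ for some $s_1\in I_\mu^\circ$ and $\beta\in(0,1)$.
\item[\textbf{A2.}] $\E N(g_1)^\eta<\infty$ for some $\eta>0$.
\item[\textbf{A3.}] The closed semigroup generated by the support of $\mu$ preserves no finite union of nonzero proper subspaces, and one of its elements has an algebraically simple dominant eigenvalue.
\end{itemize}

For complex $z$, the transfer operator is
\[
P_z\varphi(x)=\E\big[e^{z\sigma(g_1,x)}\varphi(g_1x)\big],\qquad\text{so that}\quad P_z^n\varphi(x)=\E\big[|G_nv|^z\varphi(G_nx)\big].
\]
Assume A3. Let $s\in I_\mu^\circ$ under A1, or let $|s|$ be small under A2. As recalled in Section \ref{sec3}, $P_s$ has a dominant eigenvalue $\kappa(s)>0$, a probability eigenmeasure $\nu_s$ and a positive eigenfunction $r_s$. We normalise by $\nu_s(r_s)=1$, so our $r_s$ is the ratio $r_s/\varrho_s$ of \cite{XGL}. Set
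\[
\Lambda=\log\kappa,\qquad q=\Lambda'(s),\qquad \Lambda^*(q)=sq-\Lambda(s),\qquad \sigma_s^2=\Lambda''(s),\qquad r_s^*(y)=\nu_s\big(\delta(y,\cdot)^s\big).
\]

For a function $h$ on $\R$ let
\[
\|h\|_W=\sum_{j\in\mathbb Z}\ \sup_{[j,j+1]}|h|.
\]
Recall that $h$ is directly Riemann integrable if and only if it is Riemann integrable on bounded intervals and $\|h\|_W<\infty$. We write $\psi_s(u)=e^{-su}\psi(u)$. For $K\subset\R$, let $\mathcal D(K)$ be the class of Borel functions $\psi$ such that $\psi_s$ is directly Riemann integrable for every $s\in K$. Finally, $\mathcal F$ denotes a fixed compact subset of $\mathcal C$, for instance a closed ball of any $\B$.

\subsection{Precise large deviations for coefficients}
We begin with the upper tail.

\begin{theorem}\label{upper}
Assume A1 and A3, and let $K\subset I_\mu^\circ$ be compact. As $n\to\infty$, uniformly in $s\in K$,
\begin{equation}\label{tailU}
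\Prob\big(\log|\coef|\geq nq\big)=r_s(x)r_s^*(y)\,\frac{e^{-n\Lambda^*(q)}}{s\sigma_s\sqrt{2\pi n}}\,[1+o(1)].
\end{equation}
If $\psi\in\mathcal D(K)$ and $\psi(-\infty):=0$, then, uniformly in $s\in K$ and $\varphi\in\mathcal F$,
\begin{multline}\label{target}
\E\big[\varphi(G_nx)\,\psi(\log|\coef|-nq)\big]\\
=r_s(x)\,\frac{e^{-n\Lambda^*(q)}}{\sigma_s\sqrt{2\pi n}}
\Big[\nu_s\big(\varphi\,\delta(y,\cdot)^s\big)\int_\R e^{-su}\psi(u)\,du+o(1)\Big].
\end{multline}
\end{theorem}

In the lower tail, the event $\coef=0$ is counted.

\begin{theorem}\label{lower}
Assume A2 and A3. There is $s_0>0$ such that for every compact $K\subset(-s_0,0)$, as $n\to\infty$, uniformly in $s\in K$,
\begin{equation}\label{tailL}
\Prob\big(\log|\coef|\leq nq\big)=r_s(x)r_s^*(y)\,\frac{e^{-n\Lambda^*(q)}}{|s|\sigma_s\sqrt{2\pi n}}\,[1+o(1)].
\end{equation}
If $\psi\in\mathcal D(K)$ is bounded and $\psi(-\infty)$ is given any finite value, then \eqref{target} holds uniformly in $s\in K$ and $\varphi\in\mathcal F$. For every $\psi\in\mathcal D(K)$, bounded or not, it holds with the expectation restricted to the event $\{\delta(y,G_nx)>e^{-n/2}\}$.
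\end{theorem}

The next statement is the Petrov form of both theorems.

\begin{theorem}\label{petrov}
In the setting of Theorem \ref{upper} or Theorem \ref{lower}, fix an interior point $s$ of $K$ and a positive sequence $l_n\to0$. The expansions remain true, uniformly in $|l|\leq l_n$, when $q$ is replaced by $q+l$ on both sides and $s,\sigma_s,r_s,r_s^*,\nu_s$ are left unchanged.
\end{theorem}

\subsection{Local limit theorems with large deviations for coefficients}

\begin{theorem}\label{local}
Let $s$ and $l_n$ be as in Theorem \ref{petrov}, and let $a_1<a_2$. As $n\to\infty$, uniformly in $|l|\leq l_n$,
\[
\Prob\big(\log|\coef|-n(q+l)\in[a_1,a_2]\big)
=\frac{e^{-sa_1}-e^{-sa_2}}{s}\,r_s(x)r_s^*(y)\,\frac{e^{-n\Lambda^*(q+l)}}{\sigma_s\sqrt{2\pi n}}\,[1+o(1)].
\]
\end{theorem}

\begin{remark}\label{rem}
Our hypotheses on $\psi$ differ from the printed ones in two places.

(a) Theorems 5.7 and 6.3 of \cite{XGL} require $\psi_{s'}$ to be directly Riemann integrable for all $s'$ in a neighbourhood of $K$, which is at least as much as we ask. Theorems 2.2 and 2.4 there are deduced from them, but require this only for one $s'<s$. That is not enough, even if $\psi_s$ is integrable. Take $\psi(u)=e^{su}(1+u^2)^{-1}\one_{\{u\leq0\}}$, $\varphi=\one$ and $l=n^{-1/4}$. By Theorem \ref{local}, the event $\{\log|\coef|-nq\in[0,1]\}$ alone contributes at least $c\,n^{-2}e^{-n\Lambda^*(q)-snl}$ to the expectation. The asserted size is at most $Ce^{-n\Lambda^*(q+l)}\leq Ce^{-n\Lambda^*(q)-snl-c\sqrt n}$.

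(b) For $s<0$, boundedness of $\psi$ is not assumed in \cite{XGL}, but it cannot be dropped. The function $\psi(u)=e^{su/2}\one_{\{u\leq0\}}$ lies in $\mathcal D(K)$ for a neighbourhood $K$ of $s$. Let $\mu$ have an atom at $g$, fix $n$ and $v$, and let $f$ vary so that $0\neq\langle f,g^nv\rangle\to0$. With $\varphi=\one$, the left side of \eqref{target} tends to infinity while the main term on the right stays bounded. So \eqref{target} is not uniform in $f$. The last assertion of Theorem \ref{lower} says what remains true for such $\psi$.
\end{remark}

\subsection{Proof strategy}
We exponentiate \eqref{split} instead of estimating its last term:
\begin{equation}\label{mellin}
\E\big[\varphi(G_nx)\,|\coef|^z\big]=P_z^n\big(\varphi\,\delta(y,\cdot)^z\big)(x).
\end{equation}
Although $\log\delta(y,\cdot)$ is singular, $\delta(y,\cdot)^z$ is H\"older continuous when $\Re z>0$. Thus, if we tilt by $|\coef|^s$ rather than by $|G_nv|^s$, the characteristic function of the tilted law is given exactly by \eqref{mellin} with $z=s+it$. The spectral gap and a local limit lemma then give Theorem \ref{upper}. For $s<0$ the same computation applies to $\max\{\delta(y,\cdot),\ee\}$. We remove $\ee$ by a crude bound, which uses the independence of the last $k$ factors of $G_n$ from the others.

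The ingredients are classical. For real $z$, the identity \eqref{mellin} underlies the integral formula for $r_s$ in \cite{GL16}. Deriving sharp large deviations for an arbitrary sequence from its moment generating function is the method of Chaganty and Sethuraman \cite{CS93}. Lemma \ref{stone} is the usual argument for Stone's local limit theorem \cite{Sto65,Bre68}. Lemmas \ref{aper} and \ref{fourier} follow standard lines \cite{HH01}, and Lemma \ref{hyper} is known \cite[Lemma 14.11]{BQ16}; we include their proofs. The level sets of $\delta(y,\cdot)$, central in \cite{XGL,GQX,DKW}, appear here only in an error bound for $s<0$. Our contribution is the reduction through \eqref{mellin} and the truncation argument of Section \ref{sec6}.

\section{Spectral gap properties}\label{sec3}

\subsection{Known results}
The elementary inequalities
\begin{equation}\label{lip}
\dd(gx,gx')\leq2N(g)^2\dd(x,x'),\qquad|\sigma(g,x)-\sigma(g,x')|\leq N(g)^2\dd(x,x')
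\end{equation}
show that the operator $\varphi\mapsto e^{z\sigma(g,\cdot)}\varphi(g\,\cdot)$ has norm at most
\[
C(1+|z|)\,N(g)^{2\gamma}\sup_x e^{\sigma(g,x)\Re z}
\]
on $\B$. Under A2 this is $\mu$-integrable when $|\Re z|+2\gamma<\eta$. Under A1, for $s\in I_\mu^\circ$, write
\[
\|g\|^{s}\|g^{-1}\|^{\theta\beta}=\big(\|g\|^{s_1+\beta}\|g^{-1}\|^\beta\big)^\theta\big(\|g\|^p\big)^{1-\theta},\qquad p=\frac{s-\theta(s_1+\beta)}{1-\theta}.
\]
For small $\theta>0$ we have $p\in I_\mu^\circ$. By H\"older's inequality there is therefore $\tau>0$ such that $\E[\|g_1\|^{s'}N(g_1)^\tau]<\infty$ for all $s'$ near $s$. Consequently, for small $\gamma$, the $P_z$ form a locally bounded, hence holomorphic, family of operators on $\B$ in a vertical strip around $\Re z=0$ in the first case, and around $\Re z=s$ in the second.

\begin{proposition}[{Guivarc'h and Le Page \cite[Theorem A]{GL16}}]\label{GL}
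Assume A3. Let $0\leq s<\sup I_\mu$ satisfy $\E[\|g_1\|^sN(g_1)^\tau]<\infty$ for some $\tau>0$, and put $\kappa(s)=\lim_n(\E\|G_n\|^s)^{1/n}$. There are a unique probability measure $\nu_s$ and a unique positive continuous function $r_s$ with $\nu_sP_s=\kappa(s)\nu_s$, $P_sr_s=\kappa(s)r_s$ and $\nu_s(r_s)=1$. For all small $\gamma>0$, the following hold on $\B$.
\begin{enumerate}
\item $P_s=\kappa(s)(\Pi_s+U_s)$, where $\Pi_s\varphi=\nu_s(\varphi)r_s$, $\Pi_sU_s=U_s\Pi_s=0$, and $U_s$ has spectral radius less than $1$.
\item For real $t\neq0$, the spectral radius of $P_{s+it}$ is less than $\kappa(s)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[{Le Page \cite{LeP82}; see \cite[Proposition V.2.3]{BL85}}]\label{contract}
Assume A2 and A3. For all small $\gamma>0$ there are $C>0$ and $\rho\in(0,1)$ such that $\E\,\dd(G_nx,G_nx')^\gamma\leq C\rho^n\dd(x,x')^\gamma$ for all $n,x,x'$.
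\end{proposition}

By Proposition \ref{GL}(1) and the perturbation theory of a simple isolated eigenvalue \cite[Chapter VII]{Kat}, there are a complex disc around $s$ and $\theta<1$ such that, uniformly on this disc,
\begin{equation}\label{pert}
P_z^n=e^{n\Lambda(z)}\Pi_z+O\big(\theta^n\kappa(s)^n\big)
\end{equation}
in operator norm. Here $\Lambda(z)$ and the rank one projection $\Pi_z$ are holomorphic. For real $z$ near $s$, the projection $\Pi_z=\lim e^{-n\Lambda(z)}P_z^n$ is positive. Hence $\Pi_z\varphi=\nu_z(\varphi)r_z$, with $\nu_z$ a probability measure and $r_z=\Pi_z\one>0$, in agreement with our notation. In particular $r_s(x)$ is jointly continuous in $(s,x)$.

Under A2 and A3 we fix one small $\gamma$ and apply this at $s=0$. This defines $\kappa(s)$, $r_s$ and $\nu_s$ for $|s|<s_0$, and both Proposition \ref{GL}(1) and \eqref{pert} hold at every such $s$. We shall decrease $s_0$ finitely many times.

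\subsection{Estimates on vertical lines}
We first extend Proposition \ref{GL}(2) to negative $s$, with $s_0$ independent of $t$.

\begin{lemma}\label{aper}
Assume A2 and A3. If $s_0$ is small, then for all $|s|<s_0$ and all real $t\neq0$ the spectral radius of $P_{s+it}$ on $\B$ is less than $\kappa(s)$.
\end{lemma}

\begin{proof}
By Proposition \ref{contract} we can fix $m$ such that
\[
b(s):=\sup_{x\neq x'}\dd(x,x')^{-\gamma}\,\E\big[e^{s\sigma(G_m,x)}\dd(G_mx,G_mx')^\gamma\big]
\]
satisfies $b(0)<1$. By \eqref{lip}, $|b(s)-b(0)|\leq2\E[(N(G_m)^{|s|}-1)N(G_m)^{2\gamma}]\to0$ as $s\to0$. Hence $b(s)<\kappa(s)^m$ for $|s|<s_0$, if $s_0$ is small. Again by \eqref{lip},
\[
\|P_{s+it}^m\varphi\|_\gamma\leq b(s)\|\varphi\|_\gamma+C_{s,t}\|\varphi\|_\infty.
\]
As $\B$ embeds compactly in $\mathcal C$, Hennion's theorem \cite{Hen93} shows that every spectral value of $P_{s+it}$ of modulus greater than $b(s)^{1/m}$ is an eigenvalue.

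Suppose that $\lambda$ is an eigenvalue with $|\lambda|\geq\kappa(s)$. Write an eigenfunction as $wr_s$, where $w\in\B$ and $\|w\|_\infty=w(x)=1$ for some $x$. Then
\[
\lambda^nr_s(x)=\E\big[e^{s\sigma(G_n,x)}r_s(G_nx)\,Z_n\big],\qquad Z_n=e^{it\sigma(G_n,x)}w(G_nx).
\]
The weight in front of $Z_n$ is positive with mean $\kappa(s)^nr_s(x)$, and $|Z_n|\leq1$. So $Z_n$ is almost surely a constant of modulus one. Therefore $|P_{it}^nw(x)|=|\E Z_n|=1$ for all $n$, which contradicts Proposition \ref{GL}(2) at $s=0$.
\end{proof}

Define the normalised operators
\[
R_n(s,t)=\kappa(s)^{-n}e^{-itn\Lambda'(s)}P_{s+it}^n.
\]

\begin{lemma}\label{fourier}
Assume A3. Let either A1 hold, $s\in I_\mu^\circ$ and $\gamma$ be small, or A2 hold, $|s|<s_0$ and $\gamma$ be as fixed above. Then $\Lambda''(s)>0$, and the following hold in the operator norm of $\B$.
\begin{enumerate}
\item For every $T>0$ there are $c,C>0$ and a real neighbourhood $V$ of $s$ such that $\|R_n(s',t)\|\leq Ce^{-cnt^2}$ for $s'\in V$, $|t|\leq T$ and $n\geq1$.
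\item If $s_n\to s$ and $t\in\R$, then $R_n(s_n,t/\sqrt n)\to e^{-\sigma_s^2t^2/2}\,\Pi_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $t\mapsto R_n(s,t)r_s(x)/r_s(x)$ is the characteristic function of a probability law. Differentiating \eqref{pert} twice, with Cauchy's estimates for the remainder, shows that this law has second moment $n\Lambda''(s)+O(1)$. Thus $\Lambda''(s)\geq0$. If $\Lambda''(s)=0$, the second moments are bounded, so at some fixed $t\neq0$ all these characteristic functions have real part at least $1/2$. This contradicts Proposition \ref{GL}(2) or Lemma \ref{aper}.

For real $s'$ near $s$ and small $t$,
\[
\Lambda(s'+it)-\Lambda(s')-it\Lambda'(s')=-\tfrac12\Lambda''(s')t^2+O(|t|^3).
\]
With \eqref{pert}, this gives (2), and it gives (1) for $|t|$ at most some $t_0>0$. If $t_0\leq|t|\leq T$, then Proposition \ref{GL}(2) or Lemma \ref{aper} provides $m$ with $\|R_m(s,t)\|<1$, and this inequality persists near $(s,t)$. By compactness, $\|R_n(s',t)\|\leq Ce^{-cn}$ for $s'$ near $s$ and $t_0\leq|t|\leq T$, which completes (1).
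\end{proof}

\section{An auxiliary local limit lemma}

Let $m_n$ be finite positive measures on $\R$, and put $\chi_n(t)=\int e^{itu}m_n(du)$. Consider the condition
\begin{equation}\label{gauss}
|\chi_n(t)|\leq C_Te^{-c_Tnt^2}\qquad(|t|\leq T,\ n\geq1),
\end{equation}
where $c_T,C_T>0$.

\begin{lemma}\label{stone}
\begin{enumerate}
\item If \eqref{gauss} holds for $T=1$, then $\sqrt n\,|m_n(h)|\leq C\|h\|_W$ for all Borel $h$, where $C$ depends only on the constants in \eqref{gauss}.
\item Suppose that \eqref{gauss} holds for every $T$, and that $\chi_n(t/\sqrt n)-a_ne^{-\sigma^2t^2/2}\to0$ for every $t$, where $\sigma>0$ and $a_n\geq0$ is bounded. Then, for every directly Riemann integrable Borel function $h$,
\begin{equation}\label{llt}
\sigma\sqrt{2\pi n}\;m_n(h)-a_n\int_\R h(u)\,du\longrightarrow0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be continuous and integrable, with $\widehat h(t)=\int e^{-itu}h(u)\,du$ supported in $[-T,T]$. By Fourier inversion,
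\begin{equation}\label{inv}
\sqrt n\,m_n(h)=\frac1{2\pi}\int_\R\widehat h(t/\sqrt n)\,\chi_n(t/\sqrt n)\,dt,
\end{equation}
and the integrand is bounded by $C_T\|h\|_{L^1}e^{-c_Tt^2}$. The Fej\'er density $F(u)=(1-\cos u)/(\pi u^2)$ is bounded below on $[0,1]$, and $\widehat F$ is supported in $[-1,1]$. Taking $h=F(\cdot-j)$ gives $\sqrt n\,m_n([j,j+1])\leq C$ for all $j$, which proves (1).

For $h$ as in \eqref{inv}, the limit \eqref{llt} follows by dominated convergence. By (1), it is preserved under limits in $\|\cdot\|_W$. If $h$ is continuous with compact support and $F_T(u)=TF(Tu)$, then \eqref{inv} applies to $h*F_T$, and
\[
\|h*F_T-h\|_W\leq\int_\R F(u)\,\|h(\cdot-u/T)-h\|_W\,du\longrightarrow0\qquad(T\to\infty).
\]
Indeed, the norm under the integral is at most $3\|h\|_W$ and tends to $0$ for each $u$. So \eqref{llt} holds for these $h$. A real Riemann integrable function with compact support lies between two of them whose integrals are arbitrarily close, so it satisfies \eqref{llt} because $m_n$ is positive. Finally, a directly Riemann integrable $h$ is the $\|\cdot\|_W$-limit of $h\one_{[-j,j]}$.
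\end{proof}

\section{Proof of upper tail large deviations for coefficients}

We carry out the main computation with a cut-off $\ee\in[0,1]$, so that it will also serve for the lower tail. Put
\[
\delta_\ee=\max\{\delta(y,\cdot),\ee\},\qquad S_n^\ee=\log|G_nv|+\log\delta_\ee(G_nx).
\]
Thus $S_n^0=\log|\coef|$ and $S_n^1=\log|G_nv|$. Define
\begin{align*}
A_n^\ee(s)&=\sigma_s\sqrt{2\pi n}\;e^{n\Lambda^*(q)}\,\E\big[\varphi(G_nx)\,\psi(S_n^\ee-nq)\big],\\
L^\ee(s)&=r_s(x)\,\nu_s(\varphi\,\delta_\ee^s)\int_\R\psi_s(u)\,du.
\end{align*}

\begin{proposition}\label{main}
Assume A3, let $K$ be compact, and let $\psi\in\mathcal D(K)$. Suppose that either
\begin{itemize}
\item[(U)] A1 holds, $K\subset I_\mu^\circ$, $\ee=0$ and $\psi(-\infty)=0$; or
\item[(L)] A2 holds, $K\subset(-s_0,0)$ and $0<\ee\leq1$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item $|A_n^\ee(s)|\leq C\|\varphi\|_\infty\|\psi_s\|_W$ for $s\in K$, where $C$ depends only on $\mu$, $K$ and $\ee$.
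\item $A_n^\ee(s)\to L^\ee(s)$ uniformly in $s\in K$ and $\varphi\in\mathcal F$. Moreover, $L^\ee$ is continuous in $s$, uniformly in $f,v$ and $\varphi\in\mathcal F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let first $\varphi$ be nonnegative and Lipschitz, and define a positive measure by
\[
m_n(h)=\kappa(s)^{-n}\,\E\big[\varphi(G_nx)\,e^{sS_n^\ee}\,h(S_n^\ee-nq)\big].
\]
In case (U), the event $S_n^0=-\infty$ carries no mass. Since $e^{n\Lambda^*(q)}=\kappa(s)^{-n}e^{snq}$ and $e^{zS_n^\ee}=|G_nv|^z\delta_\ee(G_nx)^z$, we have
\begin{equation}\label{key}
A_n^\ee(s)=\sigma_s\sqrt{2\pi n}\;m_n(\psi_s),\qquad\chi_n(t)=R_n(s,t)\big(\varphi\,\delta_\ee^{s+it}\big)(x).
\end{equation}

In case (U), take $\gamma<\min K$. For $\Re z\geq\gamma$ and $0\leq a\leq b\leq1$,
\[
|b^z-a^z|\leq|z|\int_a^bu^{\gamma-1}\,du\leq\frac{|z|}{\gamma}\,(b-a)^\gamma.
\]
In case (L), $u\mapsto u^z$ is Lipschitz on $[\ee,1]$. In both cases, therefore, $\varphi\,\delta_\ee^{s+it}$ stays bounded in $\B$ for $s\in K$, bounded $t$ and all $y$. Also, $(u,z)\mapsto u^z$ is jointly continuous for $u\in[\ee,1]$ and $z$ near $K$. Hence $\|\delta_\ee^z-\delta_\ee^s\|_\infty\to0$ as $z\to s$, uniformly in $y$.

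For (1) it suffices to treat $\varphi=\one$ and $\psi\geq0$. Cover $K$ by finitely many of the neighbourhoods given by Lemma \ref{fourier}(1) with $T=1$, and apply Lemma \ref{stone}(1) to \eqref{key}.

For (2), let $s_n\to s$ in $K$, and let $f_n,v_n$ be arbitrary unit vectors. Form $m_n$ and $\delta_\ee$ with these parameters. By \eqref{key} and Lemma \ref{fourier}(1), condition \eqref{gauss} holds for each $T$ and all large $n$, hence for all $n$ after increasing $C_T$. By Lemma \ref{fourier}(2) and the continuity just noted,
\[
\chi_n(t/\sqrt n)=a_ne^{-\sigma_s^2t^2/2}+o(1),\qquad a_n=r_s(x_n)\,\nu_s(\varphi\,\delta_\ee^s).
\]
For $s'\in K$ we have
\begin{equation}\label{dom}
|\psi_{s'}|\leq|\psi_{\min K}|+|\psi_{\max K}|,
\end{equation}
so $\|\psi_{s_n}-\psi_s\|_W\to0$ by dominated convergence. The two parts of Lemma \ref{stone} now give
\[
\sigma_{s_n}\sqrt{2\pi n}\;m_n(\psi_{s_n})-a_n\int_\R\psi_s(u)\,du\longrightarrow0.
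\]
We have shown that $\sup_{f,v}|A_n^\ee(s_n)-L^\ee(s)|\to0$ whenever $s_n\to s$ in $K$. As $K$ is compact, this is equivalent to the uniform convergence of $A_n^\ee$ to $L^\ee$ together with the continuity of $L^\ee$.

By linearity, (2) holds for each Lipschitz $\varphi$. By (1) and \eqref{dom}, both $A_n^\ee$ and $L^\ee$ are bounded by $C\|\varphi\|_\infty$. Since $\mathcal F$ is covered by finitely many arbitrarily small balls centred at Lipschitz functions, (2) holds uniformly on $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
The expansion \eqref{target} is Proposition \ref{main}(2) in case (U). For \eqref{tailU}, take $\varphi=\one$ and $\psi=\one_{[0,\infty)}$. It remains to see that $r_s^*(y)$ is bounded away from zero. It is continuous in $(s,y)$, by the continuity of $L^0$. It is positive because the support of $\nu_s$ is invariant under the support of $\mu$, and so spans $\R^d$ by A3.
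\end{proof}

\section{Proof of lower tail large deviations for coefficients}\label{sec6}

In this section we remove the cut-off. Conditions A2 and A3 are assumed up to the end of the proof of Theorem \ref{lower}.

\subsection{Visits near a hyperplane}

\begin{lemma}\label{hyper}
There are $c_0\in(0,1]$ and $C>0$ such that, for all integers $1\leq k\leq n$ and all $x,y$,
\[
\Prob\big(\delta(y,G_nx)\leq e^{-k}\big)\leq Ce^{-c_0k}.
\]
\end{lemma}

\begin{proof}
Conditioning on the first $n-k$ factors, we may assume $n=k$. Let $(e_i)$ be the canonical basis, and put
\[
x_i=\R e_i,\qquad D=\max_i\dd(G_kx,G_kx_i),\qquad Z=\|G_k\|/|G_k^*f|.
\]
Some $i$ satisfies $|\langle f,G_ke_i\rangle|\geq|G_k^*f|/\sqrt d$, and hence $\delta(y,G_kx_i)\geq1/(\sqrt d\,Z)$. Thus $\delta(y,G_kx)\geq1/(\sqrt d\,Z)-D$. For any $\alpha\in(0,1]$, the event in question therefore implies
\[
D\geq e^{-\alpha k}\qquad\text{or}\qquad2\sqrt d\,Z\geq e^{\alpha k}.
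\]
By Proposition \ref{contract}, the first event has probability at most $C(\rho e^{\gamma\alpha})^k$. Fix $\alpha$ with $\rho e^{\gamma\alpha}<1$.

The law of $g_1^*$ also satisfies A2 and A3; let $\widetilde\Lambda$ be its function $\Lambda$. Since the corresponding eigenfunctions are positive, $\E|G_k^*f|^a\leq Ce^{k\widetilde\Lambda(a)}$ for small real $a$ and all unit $f$. Using $\|G_k\|\leq\sum_i|G_k^*e_i^*|$, the Cauchy--Schwarz inequality and $\widetilde\Lambda(0)=0$, we get for small $a>0$
\[
\E Z^a\leq C\exp\Big(\frac k2\big[\widetilde\Lambda(2a)+\widetilde\Lambda(-2a)\big]\Big)\leq Ce^{Ca^2k}.
\]
So the second event has probability at most $Ce^{(Ca^2-a\alpha)k}$, which decays exponentially if $a$ is small.
\end{proof}

The next lemma shows that such a visit remains exponentially unlikely on a lower deviation event for the norm.

\begin{lemma}\label{joint}
If $s_0$ is small, then for every compact $K\subset(-s_0,0)$ there is $C>0$ such that, for all $s\in K$, $u\in\R$, $f$, $v$ and all integers $1\leq k\leq n/2$,
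\[
\Prob\big(\log|G_nv|\leq nq+u+k,\ \ \delta(y,G_nx)\leq e^{-k}\big)\leq C\,\frac{e^{-n\Lambda^*(q)}}{\sqrt n}\,e^{-su}\,e^{-c_0k/2}.
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{main}(1) with $\ee=1$, $\varphi=\one$ and $\psi=\one_{(-\infty,w-nq]}$. This gives
\begin{equation}\label{norm}
\Prob\big(\log|G_nv|\leq w\big)\leq Cn^{-1/2}\kappa(s)^ne^{|s|w}\qquad(w\in\R,\ n\geq1).
\end{equation}
Write $G_n=HG_{n-k}$, where $H=g_n\cdots g_{n-k+1}$ is independent of $G_{n-k}$. Then
\[
\log|G_{n-k}v|\leq\log|G_nv|+\log N(H).
\]
By A2 we can fix $b>0$, depending only on $\mu$, such that
\[
\E\big[N(H)^{\eta/2};\,N(H)>e^{bk}\big]\leq e^{-\eta bk/2}\big(\E N(g_1)^\eta\big)^k\leq e^{-k}.
\]
Choose $s_0\leq\eta/2$ so small that $|\Lambda(s)|+(b+1)|s|\leq c_0/2$ for $|s|<s_0$.

Put $w=nq+u+k$, and split the event of the lemma according to the size of $N(H)$. On the part where $N(H)\leq e^{bk}$, condition on $G_{n-k}$ and apply Lemma \ref{hyper} to $H$. By \eqref{norm}, this part has probability at most
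\[
Ce^{-c_0k}\,\Prob\big(\log|G_{n-k}v|\leq w+bk\big)\leq Cn^{-1/2}\kappa(s)^{n-k}e^{|s|w}\,e^{(b|s|-c_0)k}.
\]
On the part where $N(H)>e^{bk}$, condition on $H$ instead. By \eqref{norm}, this part has probability at most
\[
Cn^{-1/2}\kappa(s)^{n-k}e^{|s|w}\,\E\big[N(H)^{|s|};\,N(H)>e^{bk}\big]\leq Cn^{-1/2}\kappa(s)^{n-k}e^{|s|w}\,e^{-k}.
\]
Since $\kappa(s)^ne^{|s|w}=e^{-n\Lambda^*(q)}e^{-su}e^{|s|k}$, the choice of $s_0$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
Decrease $s_0$ once more, so that $\Lambda^*(\Lambda'(s))\leq c_0/4$ for $|s|<s_0$. Let $\psi\in\mathcal D(K)$ and $Y_n=\delta(y,G_nx)$. Let $A_n'$ be defined like $A_n^0$, but with the expectation restricted to $\{Y_n>e^{-n/2}\}$.

Take $\ee=e^{-k_0}$ with an integer $k_0\geq1$, and let $n>2k_0$. The integrands of $A_n'$ and $A_n^\ee$ agree on $\{Y_n>\ee\}$. Hence $|A_n'-A_n^\ee|$ is at most $C\sqrt n\,e^{n\Lambda^*(q)}$ times
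\[
\E\big[|\psi(S_n^\ee-nq)|;\,Y_n\leq e^{-k_0}\big]+\sum_{k_0\leq k\leq n/2}\E\big[|\psi(S_n^0-nq)|;\,e^{-k-1}<Y_n\leq e^{-k}\big].
\]
Give the first term the index $k=k_0$. In every term, $Y_n\leq e^{-k}$ and the argument of $\psi$ is at least $\log|G_nv|-nq-k-1$. Moreover, $|\psi|\leq\sum_jw_j\one_{(-\infty,j+1]}$, where $w_j=\sup_{[j,j+1]}|\psi|$, and $\sum_jw_je^{-sj}\leq\|\psi_s\|_W$. By Lemma \ref{joint}, a term with index $k$ is therefore at most
\[
\sum_{j\in\mathbb Z}w_j\,\Prob\big(\log|G_nv|\leq nq+j+2+k,\ Y_n\leq e^{-k}\big)\leq C\,\frac{e^{-n\Lambda^*(q)}}{\sqrt n}\,\|\psi_s\|_W\,e^{-c_0k/2}.
\]
Summing over $k$ and using \eqref{dom}, we obtain
\begin{equation}\label{close}
|A_n'(s)-A_n^\ee(s)|\leq C\ee^{c_0/2}\qquad(n>2k_0),
\end{equation}
where $C$ is independent of $n$, $\ee$, $s\in K$, $f$, $v$ and $\varphi\in\mathcal F$.

This bound also controls the limits. Apply it with $\varphi=\one$ and $\psi=\one_{(-\infty,0]}$ to two cut-offs $\ee'<\ee$, and let $n\to\infty$. Proposition \ref{main}(2) gives $\nu_s(\delta_{\ee'}^s-\delta_\ee^s)\leq C\ee^{c_0/2}$. Letting $\ee'\to0$, by monotone convergence,
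\[
0\leq\nu_s\big(\delta(y,\cdot)^s-\delta_\ee^s\big)\leq C\ee^{c_0/2}\qquad\text{for all $s\in K$ and all $y$}.
\]
So $r_s^*(y)$ is bounded, $L^0$ is well defined, and $|L^0-L^\ee|\leq C\ee^{c_0/2}$ for our original $\varphi$ and $\psi$.

Combine this with \eqref{close} and Proposition \ref{main}(2), letting first $n\to\infty$ and then $\ee\to0$. We find that $A_n'\to L^0$ uniformly, which is the last assertion of the theorem. We also find that $L^0$, as a uniform limit of the $L^\ee$, is continuous in $s$, uniformly in $f,v$ and $\varphi\in\mathcal F$.

If $\psi$ is bounded, Lemma \ref{hyper} with $k=\lfloor n/2\rfloor$ gives
\[
|A_n^0-A_n'|\leq C\sqrt n\,e^{n\Lambda^*(q)}e^{-c_0n/2}\leq C\sqrt n\,e^{-c_0n/4}\longrightarrow0,
\]
and \eqref{target} follows. For \eqref{tailL}, take $\varphi=\one$ and $\psi=\one_{[-\infty,0]}$, and note that $r_s^*\geq1$. \qed

\subsection{Proof of Theorems \ref{petrov} and \ref{local}}
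Since $\Lambda''(s)>0$, for small $l$ we can write $q+l=\Lambda'(s_l)$, where $s_l\in K$ and $s_l\to s$ as $l\to0$. In the setting of either theorem, we have proved that $A_n^0\to L^0$ uniformly on $K$ and that $L^0$ is continuous in $s$, uniformly in the other parameters. Hence, uniformly in $|l|\leq l_n$,
\[
A_n^0(s_l)=L^0(s)+o(1),\qquad\sigma_{s_l}=\sigma_s+o(1).
\]
The same holds for $A_n'$ in the restricted case. This is \eqref{target} with $q+l$ in place of $q$. As $r_s^*$ is bounded away from zero, taking $\varphi=\one$ and $\psi$ the indicator of a half-line completes the proof of Theorem \ref{petrov}. Taking $\psi=\one_{[a_1,a_2]}$ gives Theorem \ref{local}. \qed

\end{document}
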